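# Quadrics of Rank Four and Extensions of Curves

Claude

*Autonomous unpublished manuscript*

A projective curve is extendable if it is a hyperplane section of a surface which is not a cone. The Gaussian map gives a linear test which can rule this out. In this paper we show that for a large class of curves the test also proves that extensions exist.

Let $C$ be a smooth complex curve of genus $g$ with canonical bundle $K$, embedded in $\mathbb P^r$ by the complete linear system of a line bundle $L$ of degree $d$. Extensions of $C$ correspond to deformations of negative weight of the affine cone $X$. The space $T^1_X(-1)$ of first order deformations of weight $-1$ is dual to the cokernel of the Gaussian map
$$
\Phi_{K,L}\colon \ker\bigl(H^0(K)\otimes H^0(L)\to H^0(K+L)\bigr)\longrightarrow H^0(2K+L).
$$
This explains the non-extendability theorems of Wahl, Zak and L'vovsky [Wahl 1987], [L'vovsky 1992]. To obtain a converse one has to control the obstructions, which lie in $T^2_X(\nu)$ for $\nu\le-2$.

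Obstructions do occur. Hyperelliptic curves of large degree, and general tetragonal canonical curves of large genus, have first order deformations but no extensions [Stevens 1996], [Stevens 2001]. The second paper closes by asking for a property of a canonical curve which guarantees an extension. For $L=K$, $g\ge 11$ and Clifford index at least $3$ the obstruction spaces vanish. This was conjectured in [Wahl 1997] and proved in [Arbarello–Bruno–Sernesi 2017]. It yields a universal extension [Ciliberto–Dedieu–Sernesi 2020], and another proof that the vanishing gives extensions is in [Arbarello–Bruno–Lelli-Chiesa 2026].

Much less is known for other embeddings. Ciliberto and Dedieu showed, by classifying the surfaces involved, that first order deformations extend for non-hyperelliptic curves of genus $3$ and degree at least $9$, for pluricanonical curves, and for hyperelliptic curves of degree $2g+3$ [Ciliberto–Dedieu 2024].

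We prove a general result. Put $\operatorname{Cliff}L=d-2r$, which equals $2g-d$ if $L$ is nonspecial. Recall that $L$ is $3$-very ample if every effective divisor of degree $4$ imposes independent conditions on it.

**Theorem.** *Let $C$ be a non-hyperelliptic curve of genus $g\ge4$, and $L$ a line bundle of Clifford index $\ell$. Suppose either that $d\ge 2g+3$, or that $L$ is $3$-very ample, $\operatorname{Cliff}C\ge\ell+5$ and one of the following holds:*

1. $g>(3\ell+10)^2$;
2. $\operatorname{Cliff}C\ge 2\ell+8$;
3. *$C$ is Brill–Noether–Petri general.*

*Then $T^1_X(\nu)=T^2_X(\nu)=0$ for all $\nu\le-2$. The curve is extendable if and only if $\Phi_{K,L}$ is not surjective. If this map has corank $c$, then $C$ is a linear section of a variety of dimension $c+1$, of which all extensions that are not cones are linear sections.*

So in degree at least $2g+3$ only hyperelliptic cones are obstructed in negative weight. The theorem also applies below degree $2g$, for instance to Prym-canonical curves. The tetragonal canonical curves show that $\operatorname{Cliff}C\ge\ell+2$ would not be enough. We do not know whether $\operatorname{Cliff}C\ge \ell+3$ alone suffices for $3$-very ample $L$ in large genus, as it does for $L=K$.

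The theorem allows us to study Gaussian maps with surface theory. For curves of Clifford index at least $3$ the map $\Phi_{K,L}$ is known to be surjective if $d\ge 4g+1-3\operatorname{Cliff}C$ [Bertram–Ein–Lazarsfeld 1991], a bound which is never below $5g/2$. We show that it is surjective for $d-2g+2>3\sqrt d$ unless $C$ is a cover of small degree, and we give a sharp inequality for such covers. On a very general curve of genus at least $24$ it is surjective for every $3$-very ample $L$ of degree at least $(3g+11)/2$.

The idea of the proof is the following. An obstruction assigns to each $p\in C$ a linear form on the quadrics through $C$ which are singular at $p$. It is trivial if any two of these forms agree where both are defined. They do agree on certain quadrics of rank at most four, and it remains to show that there are enough of those. For this we extend the theorem of [Green 1984] on quadrics of rank four to other embeddings. We use the description of Koszul cohomology on symmetric products from [Voisin 2002] and [Ein–Lazarsfeld 2015]. The idea of combining it with a Buchsbaum–Rim complex, under a dimension condition on $W^1_k$, is taken from [Agostini 2021].

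The first section reduces the vanishing to the compatibility just described. The second collects what we need about pencils, and the third treats quadrics of rank four. The last section completes the proof and gives the applications.

## 1. Obstructions and singular quadrics.

We write line bundles additively. For a line bundle $H$ let $I_2(H)$ be the kernel of $S^2H^0(H)\to H^0(2H)$. For an effective divisor $D$ we regard $H^0(H-D)$ as a subspace of $H^0(H)$, and $I_2(H-D)$ as a subspace of $I_2(H)$. If $H$ is base point free, $M_H$ is the kernel of $H^0(H)\otimes\mathcal O\to H$.

For very ample $H$ the map $H^0(H)\otimes H^0(K)\to H^0(K+H)$ is surjective by a theorem of Castelnuovo, see [Ciliberto–Dedieu 2024, Thm. 2.1]. By duality
$$
H^0(M_H^*)=H^0(H)^*. \tag{1}
$$

**(1.1)** *The two cases.* From now on $C$ and $L$ satisfy the hypotheses of the Theorem. We put
$$
k=g-3-\ell .
$$
If $d\ge 2g+3$, then $k\ge g$. Otherwise $\ell\ge-2$ and $k<g$. In that case $\operatorname{Cliff}C\ge \ell+5$, so $g\ge 2\ell+11$, the gonality is at least $\ell+7$, and $h^1(L)\le1$.

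If $L$ is nonspecial, then $d=k+g+3$ and $h^0(L)=k+4$. If $L$ is special, then $K-L$ is effective of degree $\ell$, and we have $d=k+g+1$ and $h^0(L)=k+3$.

Let $Z$ be effective of degree at most $2$. Then $L-Z$ is very ample and normally generated. For $d\ge 2g+3$ this is Castelnuovo's theorem for degree at least $2g+1$. Otherwise we use that a very ample bundle of Clifford index less than $\operatorname{Cliff}C$ is normally generated [Green–Lazarsfeld 1986, Thm. 1]. As $2(L-Z)$ is nonspecial, we find for all $x,q\in C$ that
$$
\dim I_2(L)/I_2(L-q)=r-1,\qquad \dim I_2(L-x)/I_2(L-x-q)=r-2. \tag{2}
$$

**(1.2)** *The bundle of singular quadrics.* Let $N$ be the normal bundle of $C\subset\mathbb P^r$. The map $I_2(L)\otimes\mathcal O\to N^*(2)$ has at $q$ the kernel $I_2(L-q)$, the space of quadrics singular at $q$. By (2) the map is surjective. Its kernel $E$ is a vector bundle with fibres $E_q=I_2(L-q)$, and we have
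$$
0\longrightarrow N(-2)\longrightarrow I_2(L)^*\otimes\mathcal O\longrightarrow E^*\longrightarrow 0. \tag{3}
$$

The cone $X$ is normal. Let its ideal be generated by forms of degrees $d_j$. Then $T^1_X(\nu)$ is a quotient of $H^0(N(\nu))$, and
$$
T^2_X(\nu)=\ker\Bigl(H^1(N(\nu))\to\bigoplus_j H^1(\mathcal O(d_j+\nu))\Bigr),
$$
cf. [Schlessinger 1973]. Keeping only the quadrics among the generators and using (3) we get
$$
T^2_X(\nu)\subset\operatorname{coker}\bigl(I_2(L)^*\otimes H^0(\mathcal O(\nu+2))\to H^0(E^*(\nu+2))\bigr). \tag{4}
$$

For $x\in C$ let $\partial_xQ$ be the derivative of the quadric $Q\in I_2(L)$ in the direction of a vector representing $x$. It is the equation of the tangent hyperplane to $Q$ at $x$, so it lies in $H^0(L-2x)$. Let $E'$ be the bundle constructed as $E$, but for $L-x$.

**Lemma 1.3.** *The map $\partial_x\colon I_2(L)\to H^0(L-2x)$ is surjective, and it induces an exact sequence*
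$$
0\longrightarrow E'\longrightarrow E\longrightarrow M_{L-2x}(-x)\longrightarrow0 .
$$

*Proof.* The kernel of $\partial_x$ is $I_2(L-x)$, so it is surjective by (2). For $q\ne x$ it maps $E_q$ to $H^0(L-2x-q)$ with kernel $I_2(L-x-q)$, so this map is also onto. It vanishes on $E_x$. We obtain a map $E\to M_{L-2x}(-x)$ with kernel $E'$, which is surjective away from $x$.

We compare degrees. One has $\deg E=-\deg N^*(2)=2g-2-(r-3)d$, and likewise $\deg E'=2g-2-(r-4)(d-1)$. The difference is $-(d+r-4)$, which is the degree of $M_{L-2x}(-x)$. So the map is surjective everywhere. $\square$

A section $\varphi$ of $E^*$ gives for each $p$ a linear form $\varphi_p$ on $I_2(L-p)$. We call $\varphi$ *compatible* if $\varphi_p=\varphi_q$ on $I_2(L-p-q)$ for all $p\neq q$.

**Proposition 1.4.** *If every section of $E^*$ is compatible, then $T^1_X(\nu)=T^2_X(\nu)=0$ for $\nu\le-2$.*

*Proof.* Suppose first that $\varphi$ vanishes at a point $x$. By compatibility $\varphi$ vanishes on $E'$, so it factors through $M_{L-2x}(-x)$. The induced map to $\mathcal O$ vanishes at $x$, and therefore it comes from a map $M_{L-2x}\to\mathcal O$. By (1) there is a linear form $\lambda$ on $H^0(L-2x)$ with
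$$
\varphi_q(Q)=\lambda(\partial_xQ)\qquad\text{for all }q\in C,\ Q\in E_q .
$$
In particular $\varphi$ comes from $I_2(L)^*$. An arbitrary section can be made to vanish at $x$ by subtracting an element of $I_2(L)^*$. So $T^2_X(-2)=0$ by (4).

The section $\lambda\circ\partial_x$ vanishes at a point $q\ne x$ only if $\lambda$ vanishes on $H^0(L-2x-q)$. As $L-2x$ is very ample, this happens for at most one $q$ if $\lambda\neq0$. So a nonzero section of $E^*$ has at most two distinct zeros. Therefore $H^0(E^*(-n))=0$ for $n>0$, and $T^2_X(\nu)=0$ for $\nu<-2$.

Finally, by (3) a section of $N(-2)$ is a linear form on $I_2(L)$ which vanishes on every $E_q$. As it vanishes on $E_x$, it has the form $\lambda\circ\partial_x$, and then $\lambda=0$ by the preceding argument. So $H^0(N(\nu))=0$ for $\nu\le -2$. $\square$

## 2. Pencils.

We use the standard results of [Arbarello–Cornalba–Griffiths–Harris 1985, Ch. III and IV] on the loci $W^1_j\subset\operatorname{Pic}^jC$ and $C^1_j\subset C_j$, where $C_j$ is the symmetric product. We also need the following theorem, valid on any curve [Fulton–Harris–Lazarsfeld 1984]:
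$$
\text{if }\dim W^1_j\ge2,\text{ then }\dim W^1_{j-1}\ge\dim W^1_j-2. \tag{5}
$$
The first lemma is in the spirit of the theorems of Martens, Mumford, Keem and Coppens.

**Lemma 2.1.** *Suppose $k<g$ and put $h=\ell+5$. Then $W^1_{k-1}$ has the expected dimension $g-2h$, and $W^1_k$ is generically reduced of the expected dimension $g-2h+2$.*

*Proof.* For a Brill–Noether–Petri general curve there is nothing to prove. We have $h\ge3$, $k-1=g+1-h$, and the gonality is at least $h+2$.

Suppose that $\dim W^1_{k-1}>g-2h$. Removing base points we find an irreducible family of complete base point free pencils $A$ of degree $a\le g+1-h$, which has dimension $\delta\ge a-h\geq 2$. By the base point free pencil trick the tangent space to $W^1_a$ at $A$ has dimension $h^0(2A)-3$. Therefore
$$
h^0(2A)\ge a-h+3,\qquad h^1(2A)\ge g+2-a-h\ge1 .
$$
As $K-2A$ is effective for all members of the family, we have
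$$
a-h\le\delta\le 2g-2-2a. \tag{6}
$$

Assume condition 2, that is, $\operatorname{Cliff}C\ge 2h-2$. Since $\operatorname{Cliff}(2A)\le 2h-4$ we must have $h^1(2A)=1$, so $a=g+1-h$. Then (6) gives $g\le 4h-5$, so $\operatorname{Cliff}C\le 2h-3$, a contradiction.

Assume condition 1, that is, $g>(3h-5)^2$. Suppose first that $a\le 3h-4$. Then $g>(a-1)^2$, so no two of the pencils map $C$ birationally to a curve in $\mathbb P^1\times\mathbb P^1$. A fixed pencil factors through only finitely many intermediate covers. Hence there is one cover $C\to C'$ of degree $e\ge2$ with $\dim W^1_{a/e}(C')\ge\delta$. By (5) the gonality of $C'$ is at most $a/e-\lfloor\delta/2\rfloor$. That of $C$ is then at most $a-\delta+1\le h+1$, a contradiction.

Now suppose $a\ge 3h-3$. The system $|2A|$ has dimension $n\ge a-h+2>2a/3$, so it defines a map of degree $1$ or $2$ onto its image. If the degree is $2$, the image has degree $a<2n$. By Clifford's theorem its geometric genus $g'$ is at most $a-n\le h-2$. Then $C$ has gonality at most $g'+3\le h+1$, again a contradiction. If the degree is $1$, we have $2n\le 2a\le 3(n-1)$, and Castelnuovo's bound gives $g\le 4a-3n+1\le a+3h-5$. Together with (6) this yields $g\le 10h-17<(3h-5)^2$.

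So $\dim W^1_{k-1}=g-2h$, and $\dim W^1_k=g-2h+2$ by (5). No component of $W^1_k$ lies in $W^1_{k-1}+C$, so its general point $A$ is a complete base point free pencil. The kernel of the Petri map of $A$ is $H^0(K-2A)$. The bundle $K-2A$ has degree $2h-6$, which under either condition is less than $g-2h+2$. It is therefore not effective for general $A$, and $W^1_k$ is smooth at $A$. $\square$

For $k=g$ the locus $W^1_g=K-W_{g-2}$ is also generically reduced of the expected dimension. For $k\le g$ the general point $D$ of each component of $C^1_k$ has $h^0(D)=2$, and near such points $C^1_k$ is a $\mathbb P^1$-bundle over $W^1_k$. So $C^1_k$ is generically reduced of pure codimension $g-k+1$ in $C_k$. For $k>g$ we have $C^1_k=C_k$.

**Lemma 2.2.** *There is a dense open subset $U\subset C^1_k$ such that for $D\in U$ the bundle $L-D$ is not the sum of two bundles, each with at least two sections.*

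*Proof.* The degree $b$ of $L-D$ is $g+3$ or $g+1$. We have to show that no component of $L-W^1_k$ lies in $W^1_i+W^1_j$, where $i+j=b$ and $i\le j$.

Suppose $k<g$. Then $i\ge h+2$, so $j\le k-1$. By adding base points we get from Lemma 2.1 that $\dim W^1_i\le i-h-1$, and the same for $j$. The sum has dimension at most $g-2h+1$, which is less than $\dim W^1_k$.

Suppose $k\ge g$. Then $W^1_k$ is irreducible, of dimension $g-2$ if $k=g$ and of dimension $g$ otherwise. Martens' theorem gives $\dim W^1_i\le i-3$ for $i\le g-1$. So $i\ge 3$, and if $j\le g-1$ the sum has dimension at most $g-3$.

There remains $(i,j)=(3,g)$. As $g\ge4$, the set $W^1_3$ is finite, so an inclusion is only possible for $k=g$. It would give a trigonal pencil $G$ with $L-W^1_g=G+W^1_g$. Then $\Theta-Y$ is effective for all $Y\in C_{g-2}$, where $\Theta=2K+G-L$ has degree $2g-4$. So $h^0(\Theta)\ge g-1$, and $K-\Theta$ is a pencil of degree $2$, contrary to the assumption. $\square$

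## 3. Quadrics of rank four.

Let $H$ be a line bundle, $D$ an effective divisor, and $f\in H^0(\mathcal O(D))$ a rational function. For $s,t\in H^0(H-D)$ the products $fs$ and $ft$ are sections of $H$. We obtain a quadric of rank at most four
$$
Q(f;s,t)=(fs)\cdot t-(ft)\cdot s\ \in I_2(H).
$$
We show that such quadrics span $I_2(L-p-q)$.

**(3.1)** *Bundles on the symmetric product.* Let $\mathcal D\subset C\times C_k$ be the universal divisor and $\pi$ the projection to $C_k$. Write $H^{[k]}=\pi_*(H|_{\mathcal D})$ and $\mathcal L_H=\det H^{[k]}$. For a line bundle $\xi$ on $C$ let $\xi^{(k)}$ be the line bundle on $C_k$ to which $\xi^{\boxtimes k}$ descends. The following formulas are standard, see [Agostini 2021, Sect. 2]:
$$
\mathcal L_H\otimes\mathcal L_K^{-1}=(H-K)^{(k)},\qquad H^0(\mathcal L_H)=\textstyle\bigwedge^kH^0(H),\qquad H^j(\xi^{(k)})=S^{k-j}H^0(\xi)\otimes\bigwedge^jH^1(\xi).
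$$

The cotangent bundle of $C_k$ is $\Omega=K^{[k]}$ and the tangent bundle is $T=\pi_*\mathcal O_{\mathcal D}(\mathcal D)$. They are paired by the sum of residues. Consider the exact sequence
$$
0\longrightarrow\mathcal R\longrightarrow H^0(K)\otimes\mathcal O\xrightarrow{\ \mathrm{ev}\ }\Omega\longrightarrow\mathcal Q\longrightarrow0 .
$$
The fibre of $\mathcal Q$ at $D$ is dual to $H^0(\mathcal O(D))/\mathbb C$.

For $k\le g$ the maximal minors of $\mathrm{ev}$ define $C^1_k$, which has the expected codimension. So the Buchsbaum–Rim complex resolves $\mathcal Q$ [Eisenbud 1995, A2.6]. This has two consequences. First, $\mathcal R$ has a resolution with terms
$$
\mathcal R_i=\textstyle\bigwedge^{k+1+i}H^0(K)\otimes S^iT\otimes\mathcal L_K^{-1},\qquad 0\le i\le g-k-1 . \tag{7}
$$
Second, $\mathcal Q$ is Cohen–Macaulay. It is generically a line bundle on the generically reduced scheme $C^1_k$.

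For $k>g$ the map $\mathrm{ev}$ has rank $g$ outside codimension two, so $\mathcal R=0$ and $\mathcal Q$ is torsion free. In either case, a section of $\mathcal Q\otimes\mathcal L_H$ is zero if it vanishes in the fibres over the set $U$ of Lemma 2.2.

**Proposition 3.2.** *Let $H$ be base point free with $h^0(H)=k+2$. Let $\Sigma\subset I_2(H)$ be spanned by the quadrics $Q(f;s,t)$, where $D\in U$, $h^0(H-D)=2$ and $s,t$ is a basis of $H^0(H-D)$. Then*
$$
\dim I_2(H)/\Sigma\ \le\ \sum_{i=0}^{g-k-1}\binom g{k+1+i}\,h^{i+1}\bigl(C_k,\,S^iT\otimes(H-K)^{(k)}\bigr).
$$
*For $k\ge g$ the sum is empty.*

*Proof.* Put $V=H^0(H)$ and $M=M_H$. Consider the sequence
$$
0\longrightarrow\textstyle\bigwedge^2M\longrightarrow\bigwedge^2V\otimes\mathcal O\longrightarrow M\otimes H\longrightarrow0 .
$$
As $H^0(M\otimes H)=\bigwedge^2V\oplus I_2(H)$, the coboundary identifies $I_2(H)$ with the kernel of $H^1(\bigwedge^2M)\to\bigwedge^2V\otimes H^1(\mathcal O)$. By Serre duality every linear form on $I_2(H)$ is represented by a map $\gamma\colon\bigwedge^2M\to K$. The form is zero precisely if $\gamma$ is the restriction of an element of $\bigwedge^2V^*\otimes H^0(K)$.

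For $s,t\in H^0(H-D)$ the rational section $f\,s\wedge t$ of $\bigwedge^2V\otimes\mathcal O$ maps to the regular section $s\otimes ft-t\otimes fs$ of $M\otimes H$. Modulo $\bigwedge^2V$ this is $-Q(f;s,t)$. Its principal part along $D$ takes values in $\bigwedge^2M$ and represents the coboundary. Up to a universal nonzero constant we therefore have
$$
\langle\gamma,Q(f;s,t)\rangle=\sum_{x\in D}\operatorname{Res}_x f\,\gamma(s\wedge t). \tag{8}
$$

The maximal minors of $V\otimes\mathcal O\to H^{[k]}$ give a map $w\colon\mathcal L_H^{-1}\to\bigwedge^2V\otimes\mathcal O$ on $C_k$. Its image at $D$ is $\bigwedge^2H^0(H-D)$ if $h^0(H-D)=2$, and zero otherwise. The pull-back of $w$ to the variety $\mathcal D$ takes values in $\bigwedge^2M$. Composing with $\gamma$ and pushing forward we get a section $\tilde\gamma$ of $\Omega\otimes\mathcal L_H$.

The section $\tilde\gamma$ determines $\gamma$, because the lines $\bigwedge^2H^0(H-D)$, for general $D$ containing a point $x$, span $\bigwedge^2H^0(H-x)$. Moreover $H^0(\mathcal L_H)=\bigwedge^kV\cong\bigwedge^2V^*$. So $\gamma$ represents the zero form if and only if $\tilde\gamma$ lifts to a global section of $H^0(K)\otimes\mathcal L_H$.

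Suppose now that $\gamma$ annihilates $\Sigma$, and let $D\in U$. If $h^0(H-D)>2$, then $\tilde\gamma(D)=0$. Otherwise (8) says that $\tilde\gamma(D)$ is orthogonal to $H^0(\mathcal O(D))/\mathbb C\subset T_D$. By (3.1) the image of $\tilde\gamma$ in $\mathcal Q\otimes\mathcal L_H$ is zero. The obstruction to lifting $\tilde\gamma$ then lies in $H^1(\mathcal R\otimes\mathcal L_H)$.

We have embedded the annihilator of $\Sigma$ in this group. By (7) its dimension is at most $\sum_i h^{i+1}(\mathcal R_i\otimes\mathcal L_H)$. $\square$

It remains to compute these groups. Suppose that $k<g$ and put $m=g-k-1=\ell+2$. As $g\ge2\ell+11$ we have $m+1\le k-2$.

**Lemma 3.3.**

*(a) If $H^0(\xi+Y)=0$ for all effective $Y$ of degree $i$, then $H^j(S^iT\otimes\xi^{(k)})=0$ for $j\le k-2$.*

*(b) Let $\xi=\mathcal O(y+z-F)$, where $F$ is effective of degree $m>0$ and contains neither $y$ nor $z$. Then (a) applies for $i<m$, and $h^{m+1}(S^mT\otimes\xi^{(k)})=k-1$.*

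*Proof.* Put $P=R\pi_*\mathcal O(\mathcal D)$. The sequence $0\to\mathcal O\to\mathcal O(\mathcal D)\to\mathcal O_{\mathcal D}(\mathcal D)\to0$ gives an exact triangle $P\to T\to P'$ with $P'=\mathcal O[1]\oplus(H^1(\mathcal O_C)\otimes\mathcal O)$.

We take symmetric powers of perfect complexes, which is harmless in characteristic zero. Then $S^iT$ has a filtration starting with $S^iP$, whose other pieces are $S^aP\otimes S^{i-a}P'$ for $a<i$. Each $S^{i-a}P'$ is a sum of copies of $\mathcal O$ and $\mathcal O[1]$. By the Künneth formula $S^aP$ is the derived direct image of $\mathcal O(J)$, where $J\subset C_a\times C_k$ is the incidence divisor.

On $\{Y\}\times C_k$ the bundle $\mathcal O(J)\otimes\xi^{(k)}$ restricts to $(\xi+Y)^{(k)}$. This has cohomology only in degree $k$ if $H^0(\xi+Y)=0$. So if that holds for all $Y\in C_a$, then $S^aP\otimes\xi^{(k)}$ has no cohomology in degree less than $k$. The hypothesis of (a) for $i$ implies it for all $a\le i$, and (a) follows.

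In case (b), suppose that $H^0(\xi+Y)\ne0$ with $\deg Y\le m$. Then $y+z+Y$ is linearly equivalent to a divisor containing $F$. The gonality exceeds $m+2$, so the two divisors are equal, and $Y=F$. Hence (a) applies for $i<m$, and the filtration gives
$$
H^{m+1}(S^mT\otimes\xi^{(k)})=H^{m+1}(C_m\times C_k,\ \mathcal O(J)\otimes\xi^{(k)}).
$$

The derived direct image of the last bundle on $C_m$ is $S^kG$, where $G$ is the complex computing the cohomology of the bundles $\xi+Y$ on $C$. Away from $Y=F$ the complex $S^kG$ has cohomology only in degree $k$.

Near $F$ the complex $G$ is a map $\mathcal O\to\mathcal O^{g-2}$, since $h^0(y+z)=1$. Its derivative at $F$ is the coboundary $H^0(\mathcal O_F(F+y+z))\to H^1(\mathcal O(y+z))$. This is injective because $h^0(F+y+z)=1$. In a suitable basis the map is therefore $(u_1,\dots,u_m,0,\dots,0)$, with the $u_i$ local coordinates on $C_m$.

So $S^kG$ is the Koszul complex of this vector, truncated in degree $k$. Its cohomology sheaf in degree $j<k$ is $\bigwedge^{j-m}\mathbb C^{g-2-m}$, concentrated at $F$. As $g-2-m=k-1$, the result follows. $\square$

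**Theorem 3.4.** *For all $p,q\in C$ the space $I_2(L-p-q)$ is spanned by the quadrics $Q(f;s,t)$, where $D\in U$, $h^0(L-p-q-D)=2$ and $s,t$ is a basis of $H^0(L-p-q-D)$.*

*Proof.* Suppose first that $L$ is nonspecial. We apply Proposition 3.2 to $H=L-p-q$. For $k\ge g$ we are done. Otherwise, for $Y$ of degree $m$ the bundle $H-K+Y$ has degree $2$. If it were $\mathcal O(Z)$ with $Z$ effective, then $h^1(H-Z)=h^0(Y)\ne0$. This is impossible, as $H$ is nonspecial and very ample. So all terms of the sum vanish by Lemma 3.3 (a).

Suppose now that $L$ is special. Then $H_0=L-p-q$ equals $K-F$ with $F$ effective of degree $m$, and $h^0(H_0)=k+1$. Take distinct points $y,z$ outside $F$ and put $H=H_0+y+z$. This bundle is nonspecial and base point free, with $k+2$ sections. By Proposition 3.2 and Lemma 3.3 (b), the corresponding space $\Sigma$ has codimension at most $k-1$ in $I_2(H)$.

For $D\in C^1_k$ we have $h^0(H_0-D)=h^0(F+D)\ge2$. So if $h^0(H-D)=2$, then $H^0(H-D)=H^0(H_0-D)$. The generators of $\Sigma$ are therefore quadrics as in the statement, and $\Sigma\subset I_2(H_0)$.

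The bundle $H_0$ is normally generated. The map $S^2H^0(H)\to H^0(2H)$ is not surjective, because $2H$ separates $y$ and $z$, whereas $H$ does not. Since $h^0(2H)=h^0(2H_0)+4$, we obtain
$$
\dim I_2(H)-\dim I_2(H_0)\ge(k+2)-3=k-1 .
$$
Therefore $\Sigma=I_2(H_0)$. $\square$

## 4. Extensions.

We can now prove the vanishing.

**Theorem 4.1.** *One has $T^1_X(\nu)=T^2_X(\nu)=0$ for $\nu\le-2$.*

*Proof.* By Proposition 1.4 it suffices to show that every section $\varphi$ of $E^*$ is compatible. Fix $p\ne q$. We have to check that $\varphi_p(Q)=\varphi_q(Q)$ for the quadrics $Q=Q(f;s,t)$ of Theorem 3.4.

Put $B=L-D$. Riemann–Roch gives $h^0(B)\ge4$; for special $L$ we use here that $h^1(B)\ge h^0(D)\ge2$. As $h^0(B-p-q)=2$, we have $h^0(B)=4$.

We claim that $I_2(B)=0$. Otherwise the image of $C$ in $\mathbb P^3$ lies on a quadric of rank $3$ or $4$. Its rulings decompose $B$ as the sum of two bundles, each with at least two sections. This is excluded by Lemma 2.2.

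Let $B_0$ be the moving part of $B$. The bundle $M=M_{B_0}$ has rank $3$, so $\bigwedge^2M^*=M\otimes B_0$. Therefore
$$
H^0(\textstyle\bigwedge^2M^*)=\bigwedge^2H^0(B)\oplus I_2(B)
$$
has dimension $6$. The restriction map $\bigwedge^2H^0(B)^*\to H^0(\bigwedge^2M^*)$ is injective. Indeed, a $2$-form in its kernel is divisible by the evaluation at every point of $C$, and these evaluations span a space of dimension $4$. So every map $\bigwedge^2M\to\mathcal O$ is the restriction of a constant linear form.

The linear map $\bigwedge^2H^0(B)\to I_2(L)$, $s'\wedge t'\mapsto Q(f;s',t')$, sends $\bigwedge^2H^0(B-x)$ into $I_2(L-x)$ for all $x$. It thus induces a map $\bigwedge^2M\to E$. The composition with $\varphi$ is the restriction of a linear form $\lambda$ on $\bigwedge^2H^0(B)$. The sections $s$ and $t$ lie in both fibres $M_p$ and $M_q$. Hence
$$
\varphi_p(Q)=\lambda(s\wedge t)=\varphi_q(Q). \qquad\square
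$$

By an *$n$-fold extension* of $C$ we mean an arithmetically Cohen–Macaulay variety of dimension $n+1$ in $\mathbb P^{r+n}$ whose intersection with $\mathbb P^r$ is the scheme $C$. For surfaces the Cohen–Macaulay condition is automatic, because $C$ is projectively normal. We identify two extensions if they differ by a projective transformation fixing $\mathbb P^r$ pointwise.

The next result completes the proof of the Theorem of the introduction. It follows from the vanishing in the same way as for canonical curves [Wahl 1997], [Ciliberto–Dedieu–Sernesi 2020].

**Theorem 4.2.** *Let $c$ be the corank of $\Phi_{K,L}$. There is a $c$-fold extension $W\subset\mathbb P^{r+c}$ of $C$ such that the extensions of $C$ which are not cones are exactly the sections of $W$ by linear spaces containing $\mathbb P^r$. Each occurs once. In particular, $C$ has an $n$-fold extension which is not a cone if and only if $n\le c$.*

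*Proof.* The sequence $0\to T_C(-1)\to M_L^*\to N(-1)\to0$, together with (1) and Serre duality, identifies $T^1_X(-1)=H^0(N(-1))/H^0(L)^*$ with the dual of $\operatorname{coker}\Phi_{K,L}$.

An $n$-fold extension is the same as a flat graded deformation of $X$ over $\mathbb C[t_1,\dots,t_n]$, with all $t_i$ of degree $1$. Here the total space of such a deformation is indeed a variety. It is Cohen–Macaulay, every component meets $\mathbb P^r$, and it is smooth along the irreducible curve $C$.

The first order part of the deformation is a linear map $\kappa\colon\mathbb C^n\to T^1_X(-1)$. For $j\ge2$ the obstruction to lifting from order $j-1$ to order $j$ has coefficients in $T^2_X(-j)$. Two lifts differ by an element with coefficients in $T^1_X(-j)$. By Theorem 4.1 every $\kappa$ comes from a graded formal deformation, unique up to isomorphism. As the equations are homogeneous, this deformation is polynomial.

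Let $W$ correspond to the identity of $T^1_X(-1)$. By uniqueness every extension is obtained from $W$ by pulling back along its map $\kappa$. If $\kappa$ is not injective, the result is a cone. If it is injective, we get the linear section of $W$ determined by the image of $\kappa$.

Conversely, suppose that an extension is a cone with vertex $v$. Then $v\notin\mathbb P^r$, and the section by the span of $\mathbb P^r$ and $v$ is the trivial deformation. So $\kappa$ is not injective. $\square$

*Example 4.3.* Let $L=K+\eta$ with $\eta$ of order two, so $\ell=2$. Suppose that $\operatorname{Cliff}C\ge7$. Then $L$ is $3$-very ample, for a relation $\eta+Z\sim Z'$ between effective divisors of degree $4$ would give a pencil of degree $8$. Theorem 4.2 therefore applies to all Prym-canonical curves of Clifford index at least $12$, and to those of Clifford index at least $7$ and genus greater than $256$. It also applies to every Prym-canonical embedding of a Brill–Noether–Petri general curve of genus at least $15$.

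**(4.4)** *Gaussian maps.* A non-surjective Gaussian map now produces a surface, whose geometry restricts the curve. We use a theorem of C. Segre: a surface ruled by lines, with a smooth linearly normal hyperplane section of positive genus, is a cone [Ciliberto–Dedieu 2024, Thm. 2.3]. The estimate for ruled surfaces in the following proof goes back to [Hartshorne 1969].

**Theorem 4.5.** *Let $C$ be any non-hyperelliptic curve of genus $g\ge4$, and $L$ a line bundle of degree $d$ with $e:=d-2g+2>3\sqrt d$. If $\Phi_{K,L}$ is not surjective, then $C$ is an $m$-fold cover of a curve of genus $g'\ge 0$, where*
$$
2\le m\le 2d/e\qquad\text{and}\qquad (m-1)\,d\le 2m(g-1)-2m^2(g'-1).
$$
*In particular, if $C$ has gonality $\gamma$ and is not a proper cover of a curve of positive genus, then $\Phi_{K,L}$ is surjective whenever $e>3\sqrt d$ and*
$$
d>2g+2\gamma+\frac{2g}{\gamma-1}.
$$

*Proof.* The assumption implies $d\ge2g+3$. By Theorem 4.2 there is a surface extension which is not a cone. It is smooth along $C$. On a resolution $S$ the curve $C$ is nef, with $C^2=d$ and $K_S\cdot C=-e$.

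Take a rational number $t$ slightly smaller than $e/d$. Then $(K_S+tC)\cdot C<0$, so $K_S+tC$ is not pseudo-effective. We successively contract $(-1)$-curves on which this divisor is negative. The image of $C$ remains nef, and the divisor remains not pseudo-effective. By the cone theorem we end either with $\mathbb P^2$, where the divisor is negative on a line, or with a $\mathbb P^1$-bundle, where it is negative on a fibre.

In the first case the image of $C$ has degree $n<3/t$. By the choice of $t$ we get $n\le3d/e$. Then $d\le n^2$ gives $e\le3\sqrt d$, which is excluded.

In the second case $C$ has degree $m\le2d/e$ over the base curve. By Segre's theorem $m\ge2$. Let $g'$ be the genus of the base. On the $\mathbb P^1$-bundle the image $C'$ of $C$ satisfies
$$
-mK\cdot C'-C'^2=2m^2(1-g').
$$
Blowing up a point of multiplicity $\mu$ on the curve decreases the left hand side by $\mu(m-\mu)$, and $0\le\mu\le m$ because the strict transform is nef. So $me-d\le2m^2(1-g')$, which is the stated inequality.

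For the last statement we have $g'=0$ and $\gamma\le m\le 2d/e<e/4$. The function $2x^2-ex+d$ is decreasing for $x\le e/4$ and nonnegative at $m$. It is therefore nonnegative at $\gamma$, which means that $d\le 2g+2\gamma+2g/(\gamma-1)$. $\square$

*Remark 4.6.* Both bounds are attained when $L$ is the normal bundle of $C$ in a suitable surface. A smooth plane curve has $e=3\sqrt d$. A smooth curve of bidegree $(\gamma,b)$ on $\mathbb P^1\times\mathbb P^1$ has $d=2\gamma b=2g+2\gamma+2g/(\gamma-1)$. In both cases the surface, embedded by $|C|$, is an extension.

**Corollary 4.7.** *Let $C$ be a very general curve of genus $g\ge24$. Then for every $3$-very ample line bundle $L$ with $2\operatorname{Cliff}L\le g-11$ the map $\Phi_{K,L}$ is surjective, and the cone $X$ has no infinitesimal deformations of negative weight.*

*Proof.* The curve is Brill–Noether–Petri general of Clifford index $\lfloor(g-1)/2\rfloor$, so Theorems 4.1 and 4.2 apply. Suppose that $\Phi_{K,L}$ is not surjective, and let $S$ be a surface extension which is not a cone. Take a general pencil of hyperplane sections containing $C$.

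The moduli space of curves of genus $g$ is of general type [Eisenbud–Harris 1987], so no rational curve passes through the point $[C]$. The general member of the pencil is therefore isomorphic to $C$. As $C$ has no nontrivial automorphisms, $S$ is birational to $C\times\mathbb P^1$, with the pencil given by the second projection.

A general curve $\{x\}\times\mathbb P^1$ avoids the base points and meets the members of the pencil once. So $S$ is ruled by lines, and by Segre's theorem it is a cone, a contradiction. $\square$
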